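\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\SW}{\operatorname{SW}}
\newcommand{\Alex}{\operatorname{Alex}}

\begin{document}
\title{Exotic ribbon disks with the same exterior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that there are infinitely many hyperbolic knots, each of which bounds infinitely many ribbon disks that have diffeomorphic exteriors and are topologically isotopic rel boundary, although no two of them are related by a diffeomorphism of the $4$-ball. The common exterior has the homotopy type of a circle.
\end{abstract}
\maketitle

\section{Introduction}

A knot in $S^3$ can be recovered from its exterior, by the theorem of Gordon and Luecke \cite{GL}. A slice disk in $B^4$ cannot. Call two slice disks \emph{equivalent} if some diffeomorphism of $B^4$, with no condition on the boundary, carries one to the other. Let $\zeta(X)$ count the equivalence classes of slice disks with exterior diffeomorphic to $X$. Hitt and Sumners \cite{HS} asked in 1981 whether $\zeta(X)$ can be infinite.

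Abe and Tange \cite{AT} showed that it can, using ribbon disks with mutually different boundary knots. They left open whether inequivalent ribbon disks can share both the exterior and the boundary. Meier and Zupan \cite{MZ} found infinitely many such disks for each of the composite knots $T_{2k+1,2}\#\overline{T}_{2k+1,2}$. Their disks are distinguished by the kernels of the maps $\pi_1(S^3\setminus\partial D)\to\pi_1(B^4\setminus D)$, see \cite{MM}. In both families, then, the disks already differ in the topological category. This suggests the following.

\vskip 2mm
\noindent
\textbf{Question 1.}
Suppose that two slice disks have diffeomorphic exteriors and are topologically isotopic rel boundary. Must they be equivalent?
\vskip 2mm

We show that the answer is no, and that there can be infinitely many equivalence classes.

\begin{thm}\label{thm:main}
There are infinitely many hyperbolic knots $K$ of genus one, each of which bounds a sequence of slice disks $D_n\subset B^4$ $(n\ge 0)$ such that:
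\begin{enumerate}
\item The exteriors of the disks $D_n$ are all diffeomorphic.
\item Each $D_n$ is a ribbon disk, and its exterior is homotopy equivalent to $S^1$.
\item The disks $D_n$ are all topologically ambient isotopic rel boundary.
\item For $m\ne n$, the disks $D_m$ and $D_n$ are inequivalent. Moreover, $D_m\#S$ and $D_n\#S'$ are inequivalent for all $2$-knots $S$ and $S'$.
\end{enumerate}
\end{thm}

In terms of $\zeta$, the theorem has the following consequence.

\begin{cor}
There is a slice disk exterior $X\simeq S^1$ for which $\zeta(X)$ is infinite, and remains infinite when one counts only the ribbon disks in a single topological isotopy class rel boundary.
\end{cor}

Here is how this compares with earlier exotic disks. Akbulut \cite{Ak1,Ak2} constructed ribbon disks that are not smoothly isotopic rel boundary. They have the same exterior because they are equivalent. Hayden \cite{Hay} constructed topologically isotopic pairs that are inequivalent because their exteriors are not diffeomorphic. The closest result is due to Guth, Hayden, Kang and Park \cite{GHKP}. They proved that the Whitehead double of $4_1\#4_1$ bounds infinitely many disks that are topologically but not smoothly isotopic rel boundary. These disks are again equivalent. Using the method of Akbulut and Ruberman \cite{AR}, they then obtained an infinite family of disks that are not smoothly isotopic at all, but that result does not assert that the exteriors are diffeomorphic. For disks in other contractible $4$-manifolds, distinguished up to isotopy rel boundary, see \cite{KLMM}. For finite families of Lagrangian disks with the same exterior and different boundaries, see \cite{Br}. We know of no earlier example of even two disks that answer Question 1.

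Several ideas in the proof come from these works. Twisting a $0$-surgery along a torus that meets the dual knot is the mechanism of \cite{MZ}. Distinguishing satellites of the roll-spun disks of $4_1\#4_1$ by means of Gompf's infinite order corks \cite{Go} is the strategy of \cite{GHKP}. Removing symmetries by an invertible cobordism comes from \cite{AR}, and is applied to disks in \cite{GHKP,MM}. The difficulty is to remove the symmetry of the knot without losing the diffeomorphisms between the exteriors. We design a satellite for which these diffeomorphisms can be chosen to restrict to twists along a capped-off genus one \emph{Seifert surface}. Such twists survive every concordance of the Seifert surface, including one that makes the knot hyperbolic.

Section 2 fixes definitions. In Section 3 we construct the disks and prove (1) and (2). In Section 4 we prove (3) and (4). The Appendix recalls the construction of Gompf in the form that we use.

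\section{Basic definitions}

Everything is smooth unless stated otherwise, and $I=[-1,1]$. A \emph{slice disk} is a properly embedded disk $D\subset B^4$. It is a \emph{ribbon disk} if, after an isotopy, the radial function is Morse on $D$ and has no interior local maxima. We write $X(D)$ for the exterior of $D$, and $E(\,\cdot\,)$ for exteriors in $S^3$ or $S^3\times[0,1]$. The boundary of $X(D)$ is identified, canonically up to isotopy, with the $0$-surgery $S^3_0(\partial D)$. Two disks are \emph{equivalent rel boundary} if they are related by a diffeomorphism that is the identity on $S^3$. Their exteriors are then diffeomorphic rel boundary. A Seifert surface $F$ extends by a meridian disk of the surgery solid torus to a closed surface $\widehat F\subset S^3_0(\partial F)$.

Let $C\subset S^3\times[0,1]$ be a concordance from $L\subset S^3\times\{0\}$ to $K\subset S^3\times\{1\}$. It is \emph{ribbon} if the height function has no interior local maxima on $C$. Its reflection $\overline C$ is a concordance from $K$ to $L$. A slice disk $D$ for $L$ gives a slice disk $D\cup C$ for $K$, which is ribbon if $D$ and $C$ are.

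Let $T$ be a torus in an oriented $3$-manifold, with a collar $S^1\times S^1\times[0,1]$. The \emph{twist along $T$} in the direction of the first circle is the map $(\theta,\phi,t)\mapsto(\theta+2\pi t,\phi,t)$, extended by the identity and smoothed. Parallel tori with corresponding directions give isotopic twists.

A \emph{round handle} is a copy of $S^1\times D^2\times I$ attached to an oriented $4$-manifold along $S^1\times D^2\times\partial I$, so that the result is oriented. It is attached along two framed knots. Dividing $S^1$ into two arcs decomposes it into a $1$-handle and a $2$-handle. The latter is attached along the connected sum of the two knots across the $1$-handle, with the sum of their framings.

Let $G$ be a genus one Seifert surface of a knot $L$, with a thin bicollar $G\times I$. Let $a,b\subset G$ be simple closed curves that meet transversely once, and suppose that $G$ induces the $0$-framing on $a$. Put $b^\pm=b\times\{\pm1\}$, framed by $G\times\{\pm1\}$. Given a slice disk $\delta$ for $a$, replace an annular neighborhood of $a$ in $G$ by two parallel copies of $\delta$, and push the interior of the result into $\Int B^4$. This gives a slice disk $\Delta(G,\delta)$ for $L$. We need the following standard description of it.

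\begin{lem}\label{lem:round}
If $\delta$ is ribbon, then so is $\Delta(G,\delta)$. The exterior of $\Delta(G,\delta)$ is obtained from $X(\delta)$ by attaching a round handle along $b^+\cup b^-$. The attaching regions are solid tori $V_\pm\subset S^3_0(a)$ with longitudes $b^\pm$, and
\begin{equation}\label{eq:boundary}
S^3_0(L)=\bigl(S^3_0(a)\setminus\Int(V_+\cup V_-)\bigr)\cup(\widehat G\times I),
\qquad \partial V_\pm=\widehat G\times\{\pm1\}.
\end{equation}
The attaching map and the identification \eqref{eq:boundary} do not depend on $\delta$. The identification is the identity on the complement in $S^3$ of a small neighborhood of $G\times I$.
\end{lem}

\begin{proof}
The disk $\Delta=\Delta(G,\delta)$ consists of two parallel copies of $\delta$ and a band, which adds one saddle. This proves the first claim.

Choose a collar $S^3\times[0,\varepsilon]$ of $\partial B^4$ in which $\delta$ is vertical. The framing of $a$ extends over $\delta$, so we can form the $3$-manifold
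\[
V=(G\times[0,\varepsilon])\cup(\delta\times I)\subset B^4 .
\]
It is a thickened punctured torus with a $2$-handle attached along $a$. Thus it is a solid torus with longitude $b$, and $\partial V=G\cup\Delta$.

Take a bicollar $V\times I$ extending $G\times I$. It is the union of a tubular neighborhood of $\delta$ and the subset $G\times I\times[0,\varepsilon]$ of the collar. Pushing along the collar lines therefore identifies the closure of $B^4\setminus(V\times I)$ with $X(\delta)$. Let $V'$ be $V$ with a collar of $\Delta$ removed, so that $\partial V'=\widehat G$. Then $X(\Delta)$ is obtained by putting back $V'\times I$. This is a round handle attached along $V_\pm=V'\times\{\pm1\}$. All of this takes place in the union of the collar and a tubular neighborhood of $\delta$. That union is the trace of the $0$-surgery on $a$, whichever $\delta$ is used.
\end{proof}

\section{Proof of the first half of Theorem \ref{thm:main}}

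We first construct disks $\Delta_n$ bounded by a satellite knot $L$. Then we attach a concordance from $L$ to a hyperbolic knot.

Let $a$ be an unknot, and let $w$ be the positive untwisted Whitehead double of a meridian of $a$. Then $a\cup w$ is a Whitehead link. Its components can be interchanged, so $w$ bounds a disk $d$ that meets $a$ transversely in two points $p_1,p_2$. In $d$ choose three nested circles around $p_1$: a small circle $c_2$, a slightly larger circle $c_1$, and a circle $b$ that passes through $p_2$.

Take a thin annulus with core $b$ that is perpendicular to $d$, and a thin $0$-framed annulus with core $a$. Arrange that they meet exactly in a square around $p_2$. Their union is a once-punctured torus $G$, which induces the $0$-framing on both $a$ and $b$. The normal direction of $G$ along $b$ is tangent to $d$, and we let the positive side be the one facing $p_1$. Inside $d$, the curve $b^+$ shrinks to a circle just outside $c_1$, while $b^-$ expands to $w$. Hence $c_1\cup c_2\cup b^+\cup b^-$ is isotopic in $S^3\setminus a$ to three parallel meridians of $a$ together with the double of a fourth.

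Remove thin neighborhoods of $c_1$ and $c_2$. Glue in copies $P_1$ and $P_2$ of the figure-eight knot exterior $P$, interchanging meridians and longitudes. Since $c_1\cup c_2$ is an unlink, the result is $S^3$, and $a$ becomes $J=4_1\#4_1$. We keep the names $G$, $b$, $b^\pm$, and put
\[
L=\partial G,\qquad T=\partial P_1 .
\]
The construction has the following two properties.
\begin{itemize}
\item[(P1)] The link $b^+\cup b^-$ is isotopic in $S^3\setminus J$ to a meridian of $J$ together with the positive untwisted Whitehead double of a parallel meridian. Both components are $0$-framed.
\item[(P2)] There is an annulus $A$ from $b^+$ to a curve on $T$, whose interior misses $G\times I$ and $P_1$. It is the part of $d$ between these two curves.
\end{itemize}

Write $(S^3,J)=\partial\bigl(I\times(B^3,\kappa)\bigr)$, where $\kappa$ is a figure-eight knotted arc, so that $P_1$ and $P_2$ are slightly shrunken copies of $\{-1\}\times P$ and $\{1\}\times P$. The disk $\delta_0=I\times\kappa$ is the usual ribbon disk for $J$, and $X(\delta_0)=I\times P$. The torus $T$ is parallel in $S^3_0(J)=\partial(I\times P)$ to $\{0\}\times\partial P$.

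Let $s$ be the twist along $T$ in the direction of the longitude of the figure-eight knot. We regard it as a diffeomorphism of both $(S^3,J)$ and $S^3_0(J)$. As $T$ bounds a solid torus in $S^3$, the map $s$ is isotopic to the identity of $S^3$. Placing this isotopy in a collar gives an extension $\tilde s\colon B^4\to B^4$. For $n\in\Z$ put
\[
\delta_n=\tilde s^{\,n}(\delta_0),\qquad \Delta_n=\Delta(G,\delta_n).
\]
The $\delta_n$ are the roll-spun disks for $J$, which are also used in \cite{GHKP}. They are ribbon, so the $\Delta_n$ are ribbon disks for $L$ by Lemma \ref{lem:round}.

The next lemma is the key step. It replaces $s$ by a twist along a second Seifert surface of $L$.

\begin{lem}\label{lem:twist}
There are a genus one Seifert surface $F$ of $L$ and a twist $\tau$ of $S^3_0(L)$ along $\widehat F$ such that, for every $n$, the map $\tau^n$ extends to a diffeomorphism $X(\Delta_0)\to X(\Delta_n)$.
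\end{lem}

\begin{proof}
A regular neighborhood of $(\widehat G\times I)\cup A\cup P_1$ in $S^3_0(L)$ has two boundary components. One is a copy of $\widehat G$ on the negative side. The other is obtained by cutting parallel copies of $\widehat G$ and $T$ along the two curves of $\partial A$, and joining the resulting annuli by two copies of $A$. It is therefore a torus. Since $A\cup P_1$ misses the surgery solid torus of $L$, this torus meets the surgery solid torus in a single meridian disk. Hence it equals $\widehat F$ for a genus one Seifert surface $F$ of $L$.

The torus $\widehat F$ misses $\widehat G\times I$, so by \eqref{eq:boundary} it also lies in $S^3_0(J)\setminus(V_+\cup V_-)$. In $S^3_0(J)$ it bounds a regular neighborhood of $V_+\cup A\cup P_1$. The solid torus $V_+$ collapses to its longitude $b^+$, and then $A$ collapses into $T$. So this neighborhood is a regular neighborhood of $P_1$, and $\widehat F$ is parallel to $T$ in $S^3_0(J)$. It follows that $s$ is isotopic in $S^3_0(J)$ to a twist $\tau$ along $\widehat F$, supported away from $V_+\cup V_-$.

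Now $\tilde s^{\,n}$ gives a diffeomorphism $X(\delta_0)\to X(\delta_n)$ that restricts to $s^n$ on the boundary. After changing it in a collar, we may assume that it restricts to $\tau^n$. It is then the identity on $V_+\cup V_-$, so it extends by the identity over the round handle of Lemma \ref{lem:round}. The resulting diffeomorphism $X(\Delta_0)\to X(\Delta_n)$ restricts to $\tau^n$ on $S^3_0(L)$.
\end{proof}

Myers \cite{My2} showed that every Seifert surface of positive genus is concordant to a Seifert surface of a hyperbolic knot. We need additional control over the concordance, so we prove a version of this from his earlier results.

A compact connected orientable $3$-manifold is \emph{excellent} if it is irreducible and $\partial$-irreducible, is not a ball, contains a two-sided proper incompressible surface, and all its proper incompressible annuli and tori are boundary-parallel. We use the following two facts \cite[Theorem 1.1 and Lemma 2.1]{My1}.
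\begin{itemize}
\item[(M1)] In a compact connected orientable $3$-manifold with no sphere in its boundary, every proper arc is homotopic rel endpoints to a proper arc with excellent exterior.
\item[(M2)] Let $M'$ be obtained by splitting $M$ along a connected, two-sided, proper surface of negative Euler characteristic. Suppose that $M'$ is excellent, and that the two copies of the surface and the closure of their complement in $\partial M'$ are incompressible in $M'$. Then $M$ is excellent.
\end{itemize}
As $\partial M'$ is incompressible, the last hypothesis of (M2) holds whenever no component of these subsurfaces is a disk.

\begin{lem}\label{lem:conc}
Let $F$ be a genus one Seifert surface of a knot $L$. There are infinitely many hyperbolic knots $K$ of genus one that admit a ribbon concordance $C$ from $L$ to $K$ with the following properties.
\begin{enumerate}
\item[(a)] There is an embedding of $F\times[0,1]$ in $S^3\times[0,1]$ that meets the boundary exactly in $F$ and a Seifert surface of $K$, and such that $C=\partial F\times[0,1]$.
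\item[(b)] $C\cup\overline C$ is isotopic rel boundary to the product concordance of $L$.
\item[(c)] The inclusion $E(L)\to E(C)$ is a homotopy equivalence.
\end{enumerate}
\end{lem}

\begin{proof}
Regard $F$ as a disk with two bands. Let $e\times I$ be a short segment of one band, where $e\times\partial I\subset L$. Next to it place a small thickened disk $\Omega\times I$ disjoint from $F$, and let $O$ be the annulus $\partial\Omega\times I$.

By a \emph{box} we mean an embedded copy of $[0,1]\times I\times I$ in $S^3$, with coordinates $(t,u,v)$, that meets $F\cup O$ exactly in its end faces $t=0$ and $t=1$. We require these faces to be $e\times I$ and $e'\times I$, for an arc $e'\subset\partial\Omega$, with $v$ as the $I$-coordinate on both. The box may pass through $\Int\Omega\times I$. Deleting the end faces from $F\cup O$ and inserting the faces $u=\pm1$ gives a genus one Seifert surface $F'$ of a knot $K$.

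For each $v\in I$, perform a birth along $\Omega\times\{v\}$, followed by a band move along $[0,1]\times I\times\{v\}$. These moves are disjoint for different $v$. Together they sweep out an embedded $F\times[0,1]$ from $F$ to $F'$. Its side $C$ has two minima and two saddles, which come from $v=\pm1$. Thus every box gives a ribbon concordance satisfying (a).

For a short straight box missing $\Int\Omega\times I$, the concordance is the trace of an isotopy, so (b) and (c) hold. Call a box \emph{admissible} if it agrees with the straight box near its ends, and its core is homotopic to the straight core in $S^3\setminus(F\cup O)$ by a homotopy fixed near the ends. The cores of its two bands $v=\pm1$ are then homotopic to the straight ones in the complement of $L\cup\partial O$.

We claim that (b) and (c) hold for every admissible box. The surface $C\cup\overline C$ is obtained from the product concordance and two small unknotted spheres by attaching tubes along the cores of the two bands. Homotopic arcs in a $4$-manifold are isotopic, and an orientation-compatible tube is determined up to isotopy by its core. This gives (b). The exterior $E(C)$ is obtained from $E(L)\times[0,1]$ by attaching a $1$-handle for each minimum and a $2$-handle for each band \cite[Section 6.2]{GS}. The attaching circle of each $2$-handle consists of two meridians joined along the core of the band. Its homotopy class is thus the same as for the straight box. This gives (c).

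It remains to make $K$ hyperbolic. By (M1), applied in $E(F\cup O)$, there is an admissible box whose core $\rho$ is such that $M'=E(F\cup O\cup\rho)$ is excellent. Let $\ell$ be the boundary of a slightly enlarged copy $Q$ of the cross-section $t=\frac12$. The disk $Q$ meets $E(F'\cup\ell)$ in a pair of pants, and splitting along it gives $E(F'\cup Q)$. The union of $F$, $O$ and the box collapses both to $F\cup O\cup\rho$ and to the union of $F'$ with the cross-section. Hence $E(F'\cup Q)\cong M'$. The complement of the two pairs of pants in $\partial M'$ consists of two annuli and a twice-punctured torus. So $E(F'\cup\ell)$ is excellent by (M2).

Next, splitting $E(K\cup\ell)$ along $F'$ gives $E(F'\cup\ell)$. The complement of the two copies of $F'$ in the boundary consists of an annulus and a torus. By (M2) again, $E(K\cup\ell)$ is excellent. Therefore $K\cup\ell$ is a hyperbolic link, by Thurston's hyperbolization theorem \cite{Th}.

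Finally, $1/k$-surgery on $\ell$ adds $|k|$ full twists to the box and does not change its core, so the box stays admissible. By Thurston's hyperbolic Dehn surgery theorem \cite{Th}, the resulting knots are hyperbolic for large $k$. Their volumes are strictly less than that of $K\cup\ell$ and converge to it, so infinitely many of them are distinct. They have genus one because they are nontrivial and bound genus one surfaces.
\end{proof}

\begin{proof}[Proof of the first half of Theorem \ref{thm:main}]
Apply Lemma \ref{lem:conc} to the surface $F$ of Lemma \ref{lem:twist}. Fix any of the resulting pairs $(K,C)$, and put
\[
D_n=\Delta_n\cup C\qquad(n\in\Z).
\]
We prove (1) and (2) for all of these disks. The sequence in the theorem will be chosen from among them.

Let $W$ be the cobordism from $S^3_0(L)$ to $S^3_0(K)$ obtained by $0$-surgery along $C$. Then $X(D_n)\cong X(\Delta_n)\cup W$. By Lemma \ref{lem:conc}(a), $W$ contains a properly embedded, two-sided copy of $\widehat F\times[0,1]$. So $\tau^n$ extends over $W$, as $\tau^n\times\mathrm{id}$ on a collar of this hypersurface and as the identity elsewhere. Together with Lemma \ref{lem:twist}, this gives a diffeomorphism $X(D_0)\to X(D_n)$, which proves (1).

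Both $\Delta_n$ and $C$ are ribbon, so $D_n$ is ribbon. By Lemma \ref{lem:conc}(c), $X(D_n)$ is homotopy equivalent to $X(\Delta_n)$. By Lemma \ref{lem:round}, the latter is obtained up to homotopy from $X(\delta_n)$ by attaching a $1$-cell $x$ and a $2$-cell along $xb^+x^{-1}(b^-)^{-1}$. By (P1), $b^-$ is null-homotopic and $b^+$ is a meridian of $\delta_n$. Attaching a $2$-cell to $X(\delta_n)$ along a meridian gives a space homotopy equivalent to $B^4$. Hence $X(\Delta_n)\simeq B^4\vee S^1\simeq S^1$, which proves (2).
\end{proof}

\begin{rmk}
The disks $\Delta_n$ are all equivalent, by powers of $\tilde s$. The point of Lemma \ref{lem:twist} is that $\tau$ extends over $W$, whether or not $s$ extends over the concordance. The knots $K$ depend on the arc supplied by {\rm(M1)}, and we do not give diagrams for them.
\end{rmk}

\section{Proof of the latter half of Theorem \ref{thm:main}}

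We distinguish the disks by embedding $X(\Delta_0)$ in a closed symplectic $4$-manifold. For a closed simply connected $4$-manifold $Z$ with $b_2^+>1$, we view the Seiberg--Witten invariant $\SW_Z$ as an element of the group ring $\Z[H_2(Z)]$, defined up to sign. We use the following results.
\begin{itemize}
\item[(S1)] Attaching $1$-handles to a Stein domain gives a Stein domain. So does attaching $2$-handles along Legendrian knots, with framing one less than the contact framing \cite{El}, \cite[Chapter 11]{GS}.
\item[(S2)] Every $4$-dimensional Stein domain embeds symplectically in a closed symplectic $4$-manifold with simply connected complement \cite{EMM}; see also \cite[Theorem 2.4]{Mu}.
\item[(S3)] If $Z$ is symplectic, then $\SW_Z\neq0$ \cite{Ta}. Connected sum with a homotopy $4$-sphere does not change Seiberg--Witten invariants \cite{KMT}.
\item[(S4)] Suppose that $Z$ contains $T^2\times D^2$ together with $2$-handles attached along copies of both circle factors of $T^2$, with framing $-1$ relative to the product framing. Suppose also that $T_0=T^2\times\{0\}$ has simply connected complement. Then the result $Z_\kappa$ of knot surgery along $T_0$ with a knot $\kappa$ is simply connected, and
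\[
\SW_{Z_\kappa}=\SW_Z\cdot\Alex_\kappa(t).
\]
Here $\Alex_\kappa$ is the symmetrized Alexander polynomial, and $t$ is the group element $2[T_0]$ \cite{FS}.
\end{itemize}

Use coordinates $(x,y,\theta)$ on $T^2\times\partial D^2$. Let $\alpha_\pm$ be circles in the $x$-direction at $\theta=\pm\pi/2$. Let $\beta_0$ and $\beta_\pi$ be circles in the $y$-direction at $\theta=0$ and $\theta=\pi$. Let $N$ be $T^2\times D^2$ with $2$-handles attached along $\alpha_+$ and $\alpha_-$, with framing $-1$ relative to the product framing. The following lemma is contained in \cite[Section 2]{Go}, and we recall its proof in the Appendix.

\begin{lem}[Gompf]\label{lem:gompf}
There is an orientation-preserving embedding of $X(\delta_0)=I\times P$ in $\Int N$ with the following properties.
\begin{enumerate}
\item[(a)] Removing $X(\delta_0)$ and regluing it by $s^n$ is knot surgery along $T_0$ with a twist knot $\kappa_n$. Here $\Alex_{\kappa_n}(t)=1+\epsilon n(t-2+t^{-1})$ for a fixed sign $\epsilon$.
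\item[(b)] There is a framed proper annulus in $N\setminus\Int X(\delta_0)$ from a $0$-framed meridian of $J$ to $\beta_0$ with its product framing.
\end{enumerate}
\end{lem}

We also need a known fact about round handles, which is a special case of \cite{Av}.

\begin{lem}\label{lem:stein}
Attaching a round handle to a Stein domain along two disjoint Legendrian knots, with their contact framings and with any orientations, gives a Stein domain.
\end{lem}

\begin{proof}
Attach a Stein $1$-handle with one foot next to each knot. In local front projections, arrange that each knot has a suitably oriented cusp pointing at the nearby foot. Form the connected sum by replacing these two cusps with two parallel strands over the handle. Deleting two cusps raises the contact framing by one. So the sum of the two original framings is one less than the contact framing of the connected sum, and (S1) applies.
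\end{proof}

\begin{lem}\label{lem:sw}
There are integers $\sigma_n$, with $\sigma_n\to\infty$ as $|n|\to\infty$, that have the following property. If $\Delta_m\#S$ and $\Delta_n\#S'$ are equivalent rel boundary for some $2$-knots $S$ and $S'$, then $\sigma_m=\sigma_n$.
\end{lem}

\begin{proof}
Give $T^2\times D^2$ its Stein structure as the disk cotangent bundle of $T^2$. The contact structure on the boundary is $\ker(\cos\theta\,dx+\sin\theta\,dy)$. The curves $\alpha_\pm$, $\beta_0$ and $\beta_\pi$ are Legendrian, and their contact framings are the product framings. In particular, $N$ is Stein.

By (P1), we may isotope $b^+\cup b^-$ into a tubular neighborhood of the meridian in Lemma \ref{lem:gompf}(b). The thickened annulus carries this framed link into a small neighborhood of $\beta_0$ in $\partial N$. There it consists of a parallel copy of $\beta_0$ with the product framing, and the positive Whitehead double of another parallel copy. The double is untwisted with respect to the product framing, and it has its Seifert framing.

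Take both parallel copies to be Legendrian circles in the torus $\theta=0$. The standard Legendrian Whitehead double of a Legendrian knot is positively clasped, is untwisted with respect to the contact framing, and has $tb=1$. After one stabilization it has $tb=0$. Thus our framed link is isotopic to a Legendrian link with its contact framing. Attach the round handle of Lemma \ref{lem:round} to $N$ along this link. The result $N'$ is Stein by Lemma \ref{lem:stein}. By Lemma \ref{lem:round}, the union of $X(\delta_0)$, the thickened annulus and the round handle is a copy of $X(\Delta_0)$ in $N'$.

Enlarge $N'$ by attaching Stein $2$-handles along the following curves:
\begin{itemize}
\item the curve $\beta_\pi$;
\item a Legendrian approximation of a circle $\{\mathrm{pt}\}\times\partial D^2$ that misses all previous attaching regions;
\item Legendrian knots that generate the fundamental group;
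\item two knots with $tb\ge2$ in disjoint Darboux balls.
\end{itemize}
The result is a simply connected Stein domain with $b_2^+\ge2$. By (S2), it lies in a closed simply connected symplectic manifold $Z$ with $b_2^+\ge 2$. The second handle in the list gives a sphere that meets $T_0$ transversely once. Hence $[T_0]$ has infinite order and $Z\setminus T_0$ is simply connected. With the handles along $\alpha_+$ and $\beta_\pi$, all hypotheses of (S4) hold.

For a slice disk $\Delta$ with boundary $L$, put
\[
Z(\Delta)=\bigl(Z\setminus\Int X(\Delta_0)\bigr)\cup_{S^3_0(L)}X(\Delta).
\]
Its oriented diffeomorphism type depends only on the equivalence class of $\Delta$ rel boundary. The round handle in Lemma \ref{lem:round} does not depend on $\delta$, so $Z(\Delta_n)$ is obtained from $Z$ by replacing $X(\delta_0)$ with $X(\delta_n)$. This is the same as regluing $X(\delta_0)$ by $s^n$. By Lemma \ref{lem:gompf}(a) and (S4), $Z(\Delta_n)$ is simply connected and
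\[
\SW_{Z(\Delta_n)}=\SW_Z+\epsilon n\,(t-2+t^{-1})\SW_Z .
\]
The ring $\Z[H_2(Z)]$ is an integral domain, $t\ne1$, and $\SW_Z\ne0$ by (S3). So $(t-2+t^{-1})\SW_Z\neq0$. Let $\sigma_n$ be the largest absolute value of a coefficient of $\SW_{Z(\Delta_n)}$. This is an invariant of the oriented manifold $Z(\Delta_n)$, and it tends to infinity with $|n|$.

Finally, let $S$ be a $2$-knot. The manifold $X(\Delta_n\#S)$ is obtained from $X(\Delta_n)$ by replacing a neighborhood $S^1\times B^3$ of an interior meridian with the exterior of $S$. In the simply connected manifold $Z(\Delta_n)$, this circle can be isotoped into a ball. Therefore $Z(\Delta_n\#S)$ is the connected sum of $Z(\Delta_n)$ with a homotopy $4$-sphere, namely $S^4$ or the Gluck twist of $S$. By (S3), the largest absolute value of its Seiberg--Witten coefficients is still $\sigma_n$. The lemma follows.
\end{proof}

\begin{proof}[Proof of the latter half of Theorem \ref{thm:main}]
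Conway and Powell \cite[Theorem 1.2]{CP} proved that two slice disks for the same knot are topologically ambient isotopic rel boundary if both exteriors have fundamental group $\Z$. So (3) follows from (2).

Write $D\sim D'$ if $D\#S$ and $D'\#S'$ are equivalent for some $2$-knots $S$ and $S'$. Given such an equivalence, we can add further local knots on both sides without changing its restriction to $S^3$. Hence these equivalences can be composed, and $\sim$ is an equivalence relation. We claim that each class contains $D_n$ for only finitely many $n$.

Suppose instead that $D_n\sim D_k$ for a fixed $k$ and infinitely many $n$, by diffeomorphisms $g_n$ of $B^4$. Since $K$ is hyperbolic, the group $\pi_0\operatorname{Diff}(S^3,K)$ is finite; see \cite[Chapter 10]{Ka}. So there is an infinite set $\mathcal N$ of indices $n$ for which the restrictions $g_n|_{S^3}$ represent the same element of this group.

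Let $m,n\in\mathcal N$. Adding local knots and composing $g_m$ with $g_n^{-1}$, we get an equivalence from some $D_m\#S$ to some $D_n\#S'$. Its restriction to $(S^3,K)$ is isotopic to the identity, so after a change in a collar it is the identity. Extend it by the identity over $(S^3\times[0,1],\overline C)$. By Lemma \ref{lem:conc}(b), $\Delta_m\#S$ and $\Delta_n\#S'$ are equivalent rel boundary. By Lemma \ref{lem:sw}, $\sigma_n$ is constant on the infinite set $\mathcal N$. This contradicts $\sigma_n\to\infty$, and proves the claim.

The disks $D_n$ therefore lie in infinitely many classes. Choose one disk from each class and renumber. The resulting sequence satisfies (1)--(4).
\end{proof}

The disks of \cite{AT} have infinitely many boundary knots, while the disks in each of our families have just one. We do not know whether the two phenomena can be combined.

\vskip 2mm
\noindent
\textbf{Question 2.}
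Can infinitely many knots satisfy the conclusion of Theorem \ref{thm:main} with one and the same exterior?

\section*{Appendix}

The following argument is due to Gompf \cite[Section 2]{Go}. He works in an elliptic surface, and caps off the annulus in (b) with a third vanishing disk to obtain his cork. We only omit that last step.

\begin{proof}[Proof of Lemma \ref{lem:gompf}]
Let $\Sigma$ be a once-punctured torus, with simple closed curves $\gamma_\pm$ that meet transversely once. Attaching $3$-dimensional $2$-handles to $I\times\Sigma$ along $\{\pm1\}\times\gamma_\pm$ gives a ball, in which the two cocores form a clasp. Close up the clasp to an unknot $\kappa_0$ that forms a Whitehead link with $\{0\}\times\partial\Sigma$, as in \cite[Figure 2]{Go}.

The solid torus $M=E(\kappa_0)$ contains $I\times\Sigma$ in its interior. It also contains disjoint annuli $A_\pm$, the punctured cores of the handles, which join $\{\pm1\}\times\gamma_\pm$ to meridians of $\kappa_0$ in $\partial M$. Slitting $M$ along $I\times\partial\Sigma$ and regluing by the $n$-th power of a Dehn twist is $\pm1/n$-surgery on $\{0\}\times\partial\Sigma$. It turns $M$ into the exterior of a twist knot $\kappa_n$ with the stated Alexander polynomial, and it preserves the meridian and the longitude.

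Identify $M\times S^1$ with $T^2\times D^2$. The meridian of $\kappa_0$ is the $x$-direction, the factor $S^1$ is the $y$-direction, and the longitude of $\kappa_0$ is $\partial D^2$. Choose distinct points $y_\pm\in S^1$. We may assume that the annuli $A_\pm\times\{y_\pm\}$ end on $\alpha_\pm$. Together with the two $2$-handles of $N$, they give $(-1)$-framed $2$-handles attached inside $N$ to $I\times\Sigma\times S^1$, along the curves $\{\pm1\}\times\gamma_\pm\times\{y_\pm\}$.

Extend the cores of these handles by the annuli $I\times\gamma_\pm\times\{y_\pm\}$. From the union of $I\times\Sigma\times S^1$ and the two handles, delete neighborhoods of the extended cores. What remains is $I\times P'$, where $P'$ is obtained from $\Sigma\times S^1$ by surgery on the curves $\gamma_\pm\times\{y_\pm\}$. One coefficient is $+1$ and the other is $-1$, because the handles lie on opposite faces of the product.

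The manifold $\Sigma\times S^1$ is the exterior of one component of the Borromean rings after $0$-surgery on the other two. The curves $\gamma_\pm\times\{y_\pm\}$ are meridians of those two components. Blowing down identifies $P'$ with the figure-eight knot exterior $P$, with longitude $\partial\Sigma$ and meridian $\{\mathrm{pt}\}\times S^1$.

This embeds $I\times P$ in $\Int N$. Composing with the reflection of $I$ if necessary, we may assume that the embedding preserves orientation. On $I\times\partial P=(I\times\partial\Sigma)\times S^1$, the longitudinal twist is the product of a Dehn twist with the identity of $S^1$. So regluing by $s^n$ replaces $M\times S^1$ with $E(\kappa_{\pm n})\times S^1$. After reindexing the twist knots if necessary, this is (a).

For (b), take $p\in\Int\Sigma$ close to $\partial\Sigma$. Join $(1,p)$ to $\partial M$ by an arc that otherwise misses $I\times\Sigma$ and is disjoint from $A_\pm$. Such an arc exists because $M\setminus(I\times\Sigma)$ is connected and both sides of each $A_\pm$ reach $\partial M$. The product of this arc with $S^1$ is an annulus with a product framing. One of its ends is framed isotopic in $\partial(I\times P)$ to a $0$-framed meridian of $J$. The other end is a product-framed circle in the $y$-direction, at a value of $\theta$ different from those of $\alpha_\pm$. After reparametrizing $\partial D^2$, and interchanging the names of $\alpha_\pm$ if necessary, this circle is $\beta_0$.
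\end{proof}

\begin{thebibliography}{99}

\bibitem{AT} T. Abe and M. Tange, \textit{Ribbon disks with the same exterior}, Comm. Anal. Geom. \textbf{30} (2022); arXiv:1703.04913.

\bibitem{Ak1} S. Akbulut, \textit{A solution to a conjecture of Zeeman}, Topology \textbf{30} (1991), 513--515.

\bibitem{Ak2} S. Akbulut, \textit{Corks and exotic ribbons in $B^4$}, arXiv:2103.13967.

\bibitem{AR} S. Akbulut and D. Ruberman, \textit{Absolutely exotic compact 4-manifolds}, Comment. Math. Helv. \textbf{91} (2016), 1--19.

\bibitem{Av} R. Avdek, \textit{Liouville hypersurfaces and connect sum cobordisms}, J. Symplectic Geom. \textbf{19} (2021), 865--957.

\bibitem{Br} J. Breen, \textit{Lagrangian slice disks with symplectomorphic exteriors}, arXiv:2601.02524.

\bibitem{CP} A. Conway and M. Powell, \textit{Characterisation of homotopy ribbon discs}, Adv. Math. \textbf{391} (2021), 107960.

\bibitem{El} Y. Eliashberg, \textit{Topological characterization of Stein manifolds of dimension $>2$}, Internat. J. Math. \textbf{1} (1990), 29--46.

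\bibitem{EMM} J. Etnyre, H. Min and A. Mukherjee, \textit{On 3-manifolds that are boundaries of exotic 4-manifolds}, Trans. Amer. Math. Soc. \textbf{375} (2022), 4307--4332.

\bibitem{FS} R. Fintushel and R. Stern, \textit{Knots, links, and 4-manifolds}, Invent. Math. \textbf{134} (1998), 363--400.

\bibitem{Go} R. Gompf, \textit{Infinite order corks}, Geom. Topol. \textbf{21} (2017), 2475--2484; arXiv:1603.05090.

\bibitem{GS} R. Gompf and A. Stipsicz, \textit{4-manifolds and Kirby calculus}, Graduate Studies in Mathematics 20, Amer. Math. Soc., 1999.

\bibitem{GL} C. McA. Gordon and J. Luecke, \textit{Knots are determined by their complements}, J. Amer. Math. Soc. \textbf{2} (1989), 371--415.

\bibitem{GHKP} G. Guth, K. Hayden, S. Kang and J. Park, \textit{Doubled disks and satellite surfaces}, arXiv:2310.19713.

\bibitem{Hay} K. Hayden, \textit{Exotically knotted disks and complex curves}, arXiv:2003.13681.

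\bibitem{HS} L. R. Hitt and D. W. Sumners, \textit{Many different disk knots with the same exterior}, Comment. Math. Helv. \textbf{56} (1981), 142--147.

\bibitem{Ka} A. Kawauchi, \textit{A survey of knot theory}, Birkh\"auser, 1996.

\bibitem{KLMM} H. Konno, J. Lin, A. Mukherjee and J. Mu\~noz-Ech\'aniz, \textit{On four-dimensional Dehn twists and Milnor fibrations}, arXiv:2409.11961.

\bibitem{KMT} D. Kotschick, J. Morgan and C. Taubes, \textit{Four-manifolds without symplectic structures but with nontrivial Seiberg--Witten invariants}, Math. Res. Lett. \textbf{2} (1995), 119--124.

\bibitem{MM} J. Meier and A. N. Miller, \textit{Slice disks modulo local knotting}, arXiv:2503.09870.

\bibitem{MZ} J. Meier and A. Zupan, \textit{Knots bounding nonisotopic ribbon disks}, J. Topol. \textbf{18} (2025), e70047; arXiv:2310.17564.

\bibitem{Mu} A. Mukherjee, \textit{A note on embeddings of 3-manifolds in symplectic 4-manifolds}, arXiv:2010.03681.

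\bibitem{My1} R. Myers, \textit{Excellent 1-manifolds in compact 3-manifolds}, Topology Appl. \textbf{49} (1993), 115--127.

\bibitem{My2} R. Myers, \textit{Concordance of Seifert surfaces}, arXiv:1701.00516.

\bibitem{Ta} C. Taubes, \textit{The Seiberg--Witten invariants and symplectic forms}, Math. Res. Lett. \textbf{1} (1994), 809--822.

\bibitem{Th} W. Thurston, \textit{Three-dimensional manifolds, Kleinian groups and hyperbolic geometry}, Bull. Amer. Math. Soc. \textbf{6} (1982), 357--381.

\end{thebibliography}
\end{document}
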